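\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nta}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Group laws and asymptotic hamiltonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the connected Cayley graphs of the finite groups satisfying a fixed nontrivial law form an asymptotically hamiltonian family in the sense of Georgakopoulos. No restriction is placed on the generating sets. In particular, the hypercubes are asymptotically hamiltonian. We also show that they contain induced cycles passing within a universal distance of every vertex. This answers two questions of Georgakopoulos. The proof starts from a sparse connected network, which we find in every finite vertex-transitive graph by a topological Hall theorem. The same network gives asymptotic spanning trees in all these graphs.
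\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

It is a long-standing conjecture that every finite connected Cayley graph on at least three vertices has a Hamilton cycle. Georgakopoulos \cite{G} recently proposed a version of hamiltonicity that is invariant under quasi-isometry. A cycle in a graph $G$ is \textit{$R$-dense} if every vertex of $G$ is within distance $R$ of it. It is \textit{$(d,D)$-injective} if, for any two of its vertices at distance at most $d$ in $G$, one of the two arcs between them has diameter at most $D$ in $G$. A family of finite graphs is \textit{asymptotically hamiltonian} if for every $d$ there are $D$ and $R$ such that each member has an $R$-dense $(d,D)$-injective cycle. As in \cite{G}, a single vertex counts as a trivial cycle.

Georgakopoulos asks whether the family of all finite connected Cayley graphs is asymptotically hamiltonian \cite[Problem 1.3]{G}. He points out that this is open already for the hypercubes $Q_n$ \cite[Problem 1.5]{G}. As a first step, he asks whether $Q_n$ has an $R$-dense induced cycle with $R$ independent of $n$ \cite[Problem 1.6]{G}. We solve both problems on hypercubes, and we solve the general problem within every proper variety of groups.

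\begin{thm}\label{thm1}
Let $\omega$ be a nontrivial element of a free group. The family of all connected Cayley graphs of finite groups satisfying the law $\omega=1$ is asymptotically hamiltonian.
\end{thm}

This covers, for instance, all abelian groups, all solvable groups of a given derived length, and all groups of a given exponent. The constants depend only on $\omega$ and $d$, and not on the degree.

\begin{thm}\label{thm2}
The hypercubes are asymptotically hamiltonian. Moreover, there is a constant $R$ such that $Q_n$ has a nontrivial $R$-dense induced cycle for every $n\geq 2$.
\end{thm}

\subsection{On earlier work}
Connected Cayley graphs of abelian groups of order at least three are hamiltonian; see \cite{CQ}. However, a Hamilton cycle can return close to itself after a long excursion, so this does not imply the asymptotic statement. The closest earlier results are in \cite{G}: square grids are asymptotically hamiltonian, and the property passes to the Cartesian product of two families. That does not reach the hypercubes, where the number of factors is unbounded.

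Several of our tools have known antecedents. Dru\c{t}u and Sapir \cite{DS} proved that the asymptotic cones of a finitely generated group satisfying a law have no cut points, unless the group is virtually cyclic. By \cite{DMS}, this amounts to linear divergence. We need a version for finite groups that is uniform over generating sets, and we prove it by a ping-pong argument. Local separators in Cayley graphs of finite nilpotent groups are studied in \cite{CKKT}. Our use of detours at several scales is related to the constructions of separated arcs and circles in doubling spaces by Mackay \cite{M} and Mackay--Sisto \cite{MS}. Our graphs need not be uniformly doubling, and Section \ref{sec3} is devoted to this difficulty.

\subsection{Proof strategy}
Most of the proof concerns vertex-transitive graphs with the following property.

\begin{dfn}
Let $C,u$ be positive integers. A graph has \textit{divergence at most $C$ at scale $u$} if, for every vertex $z$, any two vertices at distance $10u$ from $z$ are joined by a path of length at most $Cu$ that avoids the closed ball of radius $u$ around $z$.
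\end{dfn}

\begin{thm}\label{thm3}
For all $C,d$ there are $u_0,D,R$ with the following property. Every finite connected vertex-transitive graph with divergence at most $C$ at all scales $u\leq u_0$ has an $R$-dense $(d,D)$-injective induced cycle.
\end{thm}

We first show that every finite connected vertex-transitive graph contains a dense connected union of geodesics, of which only boundedly many meet any ball of a prescribed radius. It is essential that the bound does not depend on the radius. Next we add detours at finitely many smaller scales. We then thin out the resulting network until it splits into small, well-separated cells, so that every cycle of cells gives a coarsely injective cycle. A dense cycle of cells is built by repeated use of Menger's theorem.

Omitting the detours, we obtain a result that needs no assumption on divergence. Following \cite[Section 1.7]{G}, a subtree of $G$ is $(d,D)$-injective if the tree path between any two of its vertices at distance at most $d$ in $G$ has diameter at most $D$ in $G$. The existence of dense such trees is left open there for finite Cayley graphs, and even for hypercubes.

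\begin{thm}\label{thm4}
For every $d$ there are $D,R$ such that every finite connected vertex-transitive graph has an $R$-dense $(d,D)$-injective subtree.
\end{thm}

\subsection{Related questions}
We do not settle \cite[Problem 1.3]{G} for all finite groups at once. Our modifications of cycles are local, so they are unavailable in graphs of large girth. Also, our constants are very large, and it would be interesting to determine the best $R$ in Theorem \ref{thm2}.

\subsection{Organization of the paper}
Section \ref{sec2} collects two counting lemmas and the topological Hall theorem. The sparse network is constructed in Section \ref{sec3}. Section \ref{sec4} introduces cells and proves Theorem \ref{thm4}, and Section \ref{sec5} proves Theorem \ref{thm3}. Section \ref{sec6} treats groups with a law and completes the proofs of Theorems \ref{thm1} and \ref{thm2}.

\section*{Notations and terminology}

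Unless stated otherwise, $G$ is a finite connected graph, and distances and diameters are measured in its path metric $d_G$. Radii and scales are positive integers.

\begin{nta}
We write $B(x,r)$ and $B(X,r)$ for the closed $r$-neighborhoods of a vertex $x$ and a set $X$. If $G$ is vertex-transitive, then $V(r)=|B(x,r)|$. For a vertex set $A$, let $\partial A$ be the set of vertices of $A$ with a neighbor outside $A$. A \textit{geodesic} is a shortest path, possibly of length $0$.
\end{nta}

\begin{dfn}
Let $W$ be a set of vertices.
\begin{enumerate}
\item A \textit{$u$-chain} is a finite sequence of vertices in which consecutive terms are at distance at most $u$. The set $W$ is \textit{$u$-connected} if any two of its points are joined by a $u$-chain in $W$.
\item The set $W$ is \textit{$(M,r)$-sparse} if every ball of radius $r$ contains at most $M$ of its points.
\item The \textit{$u$-sample} of a geodesic $v_0\cdots v_n$ consists of $v_0,v_u,v_{2u},\dots$ and $v_n$. It is $(2\lambda+2,\lambda u)$-sparse for every $\lambda$, and each $v_i$ is within $u/2$ of it.
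\end{enumerate}
\end{dfn}

\section{Preliminaries}\label{sec2}

\subsection{Counting geodesics}
In this subsection $G$ is vertex-transitive. The arguments are the standard ones behind the isoperimetric inequalities of \cite{BS,CS}.

\begin{lem}\label{lem:count}
Let $X$ be a vertex set. There are at most $(j+1)|X|V(j)$ ordered pairs $(v,w)$ such that $d_G(v,w)\leq j$ and every geodesic from $v$ to $w$ meets $X$.
\end{lem}

\begin{proof}
For each ordered pair at distance at most $j$, choose a geodesic uniformly at random. By transitivity, the expected number of chosen geodesics through a vertex is the same for all vertices. Summing over the vertices shows that it is at most $(j+1)V(j)$.
\end{proof}

Say that $v$ is \textit{$j$-blocked} by $X$ if fewer than half of the vertices of $B(v,j)$ are joined to $v$ by a geodesic avoiding $X$. By the lemma,
\begin{equation}\label{eq:blocked}
\text{at most $2(j+1)|X|$ vertices are $j$-blocked by $X$.}
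\end{equation}

\begin{lem}\label{lem:iso}
If $A$ contains at least $V(r)/2$ vertices and at most half of the vertices of $G$, then $|\partial A|\geq V(r)/(24r)$.
\end{lem}

\begin{proof}
Let $j$ be minimal with $V(j)\geq 2|A|$. There are at least $|A|V(j)/2$ pairs $(v,w)$ with $v\in A$ and $w\in B(v,j)\setminus A$. All geodesics between such pairs meet $\partial A$, so Lemma \ref{lem:count} gives $|\partial A|\geq |A|/(2j+2)$. This suffices if $j\leq 3r+1$.

Otherwise, by placing centers along a geodesic of length $j$, we find at least $(j-r)/(2r+1)\geq (j+1)/(6r)$ disjoint balls of radius $r$ inside a ball of radius $j-1$. Hence $2|A|>V(j-1)\geq (j+1)V(r)/(6r)$, and the claim follows again.
\end{proof}

\subsection{Independent bases}
For a graph $H$ and a set $F$ of its vertices, let $N_H(F)$ be the set of vertices having a neighbor in $F$.

\begin{thm}[\cite{AB,Me}]\label{thm:hall}
Let $\mathcal M$ be a matroid on a finite set $E$, and let $H$ be a graph with vertex set $E$. Suppose that
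\[
\rk(E\setminus N_H(F))\geq \rk(E)-|F|/2\qquad\text{for every }F\subset E.
\]
Then some basis of $\mathcal M$ is an independent set of $H$.
\end{thm}

\begin{proof}
Let $\mathcal I$ be the independence complex of $H$, and let $\eta$ denote topological connectivity plus $2$. By the theorem of Aharoni and Berger \cite[Theorem 4.5]{AB}, the complex $\mathcal I$ contains a basis provided that $\eta(\mathcal I[S])\geq \rk(E)-\rk(E\setminus S)$ for all $S\subset E$. By the total domination bound (\cite{Me}; see also \cite{ABZ}), $\eta(\mathcal I[S])$ is at least half the least size of a set $F\subset S$ with $S\subset N_H(F)$, and is infinite if there is no such set. For every such $F$, the hypothesis gives $|F|/2\geq \rk(E)-\rk(E\setminus S)$.
\end{proof}

\section{Sparse networks}\label{sec3}

Put $K=10^{40}$. The purpose of this section is to prove the following.

\begin{prop}\label{prop:net}
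For every $s$ there is $L$ such that every finite connected vertex-transitive graph has a family of geodesics whose union is connected and $L$-dense, and of which at most $K$ meet any ball of radius $s$.
\end{prop}

Taking $s=\lambda w$ and passing to the union of the $w$-samples, we obtain:

\begin{cor}\label{cor:net}
For all $\lambda,w$ there is $L$ such that every finite connected vertex-transitive graph has an $L$-dense, $w$-connected, $((2\lambda+2)K,\lambda w)$-sparse set of vertices.
\end{cor}

Fix $s$, a vertex-transitive graph $G$, and a power $a$ of $10$ with $a\geq\max\{100,4s+1\}$.

\subsection{Routes in graphs of fast growth}\label{sec3.1}
Throughout this subsection we assume
\begin{equation}\label{eq:fast}
V(am)\geq a^{20}V(m)\qquad\text{for }a\leq m\leq a^4 .
\end{equation}
Set $\rho=a^2$, $\sigma=a^3$ and $r=5a^4$. Let $N$ be a maximal set of vertices with pairwise distances greater than $4\sigma$. It is $4\sigma$-dense. The \textit{zone} of $x\in N$ is $Z_x=B(x,\rho)$.

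At least $V(4a\sigma)/V(4\sigma)$ of the balls $B(x,4\sigma)$, $x\in N$, meet any given ball of radius $4a\sigma$. Therefore
\begin{equation}\label{eq:zones}
\text{every ball of radius $r$ contains at least $a^{20}$ zones.}
\end{equation}

\begin{dfn}
A \textit{$j$-walk} is a concatenation of at most $j$ geodesics, each of length at most $r$. A \textit{route} is a $7$-walk between distinct points $x,y\in N$ that meets no zone other than $Z_x$ and $Z_y$. We regard routes as the edges of a multigraph on $N$.
\end{dfn}

\begin{lem}\label{lem:tough}
Let $R_1,\dots,R_t$ be routes, where $t\geq 0$. Let $J$ be the multigraph on $N$ formed by the routes at distance greater than $2s$ from every $R_i$. Then $J$ has at most $3t+1$ components.
\end{lem}

\begin{proof}
Let $N_0$ be the set of ends of the $R_i$, so that $|N_0|\leq 2t$. Put
\[
Y=B\Big(\bigcup_i R_i,\,4s\Big),\qquad X=Y\cup\bigcup_{x\in N_0}Z_x .
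\]
Since $|B(Y,1)|\leq 7t(r+1)V(a)$, assumption \eqref{eq:fast} gives
\begin{equation}\label{eq:sizes}
|Y|\leq ta^{-15}V(\rho),\qquad |X|\leq 3tV(\rho),\qquad |B(X,1)|\leq 3tV(\sigma)\leq 3ta^{-20}V(r).
\end{equation}

\textit{Step 1: if a $5$-walk in $G-X$ joins $Z_x$ to $Z_y$, then $x$ and $y$ lie in the same component of $J$.} By passing to subwalks between successive visits to zones, we may assume that $x\neq y$ and that no inner vertex of the walk lies in a zone. Extend the walk to $x$ and $y$ by geodesics inside $Z_x$ and $Z_y$. This gives a route, and we check that it is an edge of $J$.

The original walk avoids $Y$. Let $v$ be its end in $Z_x$, and let $p$ lie on the added geodesic from $v$ to $x$. If $d_G(p,v)\leq 2s$, then $p$ is farther than $2s$ from each $R_i$ because $v\notin Y$. Otherwise $B(p,2s)\subset Z_x$, and no $R_i$ meets $Z_x$ because $x\notin N_0$. The same argument applies at $y$.

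\textit{Step 2: territories.} For $j=1,2$, let $U_j$ be the set of vertices joined to some zone by a $j$-walk in $G-X$. By Step 1, each vertex of $U_2$ determines a unique component of $J$, and adjacent vertices of $U_2$ determine the same component. The \textit{territory} of a component is the set of vertices that determine it.

If $v\in U_1\setminus B(X,1)$, then all neighbors of $v$ lie in $U_2$. Hence, for every territory $A$, each vertex of $\partial A$ lies in $B(X,1)$ or outside $U_1$. By \eqref{eq:zones}, a vertex outside $U_1$ is the first term of at least $a^{20}V(\rho)$ of the pairs counted in Lemma \ref{lem:count} for $j=r$. Thus there are at most $3t(r+1)a^{-20}V(r)$ such vertices. As the territories are disjoint,
\begin{equation}\label{eq:bdry}
\sum_{A}|\partial A|\leq 3t(r+2)a^{-20}V(r).
\end{equation}

Call a territory \textit{large} if it has at least $V(r)/2$ vertices. At most one territory contains more than half of the vertices of $G$. By Lemma \ref{lem:iso} and \eqref{eq:bdry}, the number of large territories is at most
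\[
1+72\,t\,r(r+2)a^{-20}\leq 1+t/3 .
\]

\textit{Step 3: most territories are large.} By \eqref{eq:blocked} and \eqref{eq:sizes}, there are at most $2(\sigma+1)|Y|/V(\rho)\leq t/3$ points $x\in N$ such that every vertex of $Z_x$ is $\sigma$-blocked by $Y$. Discard these points and those of $N_0$.

For each remaining $x$, some $v\in Z_x$ is joined by geodesics avoiding $Y$ to a set $F_x\subset B(v,\sigma)$ of at least $V(\sigma)/2$ vertices. These geodesics lie in $B(x,2\sigma)$, which meets no zone but $Z_x$, so they avoid $X$. The sets $F_x$ are pairwise disjoint. By \eqref{eq:fast}, \eqref{eq:blocked} and \eqref{eq:sizes}, at most $4(r+1)|X|/V(\sigma)\leq t/3$ of them consist entirely of vertices that are $r$-blocked by $X$. Discard the corresponding points as well.

The component of any point that is left has a large territory. Hence $J$ has at most $2t+t/3+t/3+(1+t/3)$ components.
\end{proof}

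\subsection{Construction of the network}

\begin{proof}[Proof of Proposition \ref{prop:net}]
Suppose first that $V(10m)\leq 10^{20}V(m)$ for some $m$ with $a\leq m\leq a^5$. Let $N$ be a maximal set of vertices with pairwise distances greater than $2m$. Take one geodesic for each pair of points of $N$, possibly equal, at distance at most $4m+1$. Their union is connected and $2m$-dense. If one of them meets $B(z,s)$, then both of its ends lie in $B(z,6m)$. This ball contains at most $V(7m)/V(m)\leq 10^{20}$ points of $N$. So at most $K$ of the geodesics meet $B(z,s)$.

If there is no such $m$, then \eqref{eq:fast} holds, and we use the notation of Section \ref{sec3.1}. Let $E$ be the set of pairs consisting of a route and one of six colors. Let $\mathcal M$ be the cycle matroid of $E$, viewed as a multigraph on $N$. By Lemma \ref{lem:tough} with $t=0$, its bases are the spanning trees. Let two distinct elements of $E$ be adjacent in $H$ if they have the same color and their routes are at distance at most $2s$.

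Given $F\subset E$, some color occurs $t\leq |F|/6$ times in $F$. Applying Lemma \ref{lem:tough} to these $t$ routes, and using only elements of that color, we get
\[
\rk(E\setminus N_H(F))\geq |N|-(3t+1)\geq \rk(E)-|F|/2 .
\]
By Theorem \ref{thm:hall}, there is a spanning tree that is independent in $H$. The union of its routes is connected and $4\sigma$-dense. A ball of radius $s$ meets at most one of these routes in each color, and thus at most $42$ of their constituent geodesics. In both cases we may take $L=2a^5$.
\end{proof}

\section{Frames}\label{sec4}

\subsection{Cells and gates}
We identify a vertex set with the subgraph of $G$ that it induces. A vertex $g$ is \textit{between} $p$ and $q$ if $d_G(p,g)+d_G(g,q)=d_G(p,q)$.

\begin{dfn}
A \textit{$(t,T)$-frame} is a vertex set $\Sigma$ with a distinguished subset, whose elements are called \textit{gates}, satisfying the conditions below. The components that remain when the gates are deleted from $\Sigma$ are called \textit{cells}.
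\begin{enumerate}
\item[(F1)] For each gate $g$, the set $\Sigma\cap B(g,4t)$ is a geodesic of length $8t$ with midpoint $g$, called the \textit{axis} of $g$. Distinct gates are at distance at least $10t$.
\item[(F2)] If $p,q\in\Sigma$ and $d_G(p,q)\leq t$, then $p$ and $q$ lie in the same cell or some gate is between them.
\item[(F3)] Every cell has diameter at most $T$.
\end{enumerate}
The \textit{cell graph} $\Delta$ is the multigraph whose vertices are the cells and whose edges are the gates. A gate joins the cells containing its two neighbors in $\Sigma$.
\end{dfn}

By (F1), every inner vertex of an axis has exactly two neighbors in $\Sigma$.

\begin{lem}\label{lem:lift}
Let $\Sigma$ be a $(t,T)$-frame with $T\geq t$.
\begin{enumerate}
\item For every cycle of $\Delta$, there is a $(t,T)$-injective induced cycle of $G$ that meets each of its cells.
\item If $\Sigma$ is nonempty and connected, then $G$ has a $(t,T)$-injective subtree whose $(t+1)$-neighborhood contains $\Sigma$.
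\end{enumerate}
\end{lem}

\begin{proof}
(i) Join consecutive gates of the given cycle by a shortest path through the intervening cell. Distinct cells are nonadjacent and gates have degree $2$ in $\Sigma$, so the resulting cycle is induced. Let $p,q$ be two of its vertices at distance at most $t$. If they lie in one cell, then so does an arc between them. Otherwise both lie in $B(g,t)$ for some gate $g$. Then the cycle contains the axis of $g$, and so it contains a geodesic from $p$ to $q$.

(ii) Take a spanning tree of $\Delta$, and delete $B(g,t)$ from $\Sigma$ for each gate $g$ outside this tree. This only shortens pendant paths of cells. Take a spanning tree of what remains of each cell, and add the remaining gates with their incident edges. The result is a tree. It contains the subpath $\Sigma\cap B(g,t)$ of the axis for each remaining gate $g$, so injectivity follows from (F2) as in (i).
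\end{proof}

\subsection{Adding geodesics to a frame}

\begin{lem}\label{lem:add}
Let $\Sigma$ be a $(t,T)$-frame, possibly empty, with $t=10^6t'\leq s$. Let $\mathcal P$ be a family of geodesics of length at most $s$, at pairwise distances greater than $3s$. Then there is a $(t',T+8s)$-frame $\Sigma'$ that is the union of $\Sigma$ and, for each $P\in\mathcal P$, a walk in $B(P,T+2t)$ joining the ends of $P$.
\end{lem}

\begin{proof}
Set $h=10t'$ and $\ell=1000h=t/100$.

\textit{The set $\Sigma'$.} An \textit{ear} of $P\in\mathcal P$ is a maximal subpath all of whose vertices are at distance at least $h$ from $\Sigma$. It is \textit{long} if its length is at least $\ell$. We \textit{keep} the ears that are long or contain an end of $P$. A \textit{tip} is either a vertex of a kept ear having a neighbor on $P$ outside that ear, or an end of $P$ that lies in no ear. A kept ear that is not long has at most one tip.

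From each tip choose a shortest path to $\Sigma$, called a \textit{leg}. It has length at most $h$, and its end in $\Sigma$ is called its \textit{foot}. Let $\Sigma'$ be the union of $\Sigma$, the kept ears and the legs.

Every vertex of $P$ outside the kept ears is within $\ell+h$ of $\Sigma$. These vertices lie on subpaths of $P$ running from a tip to a tip. Project each such subpath to nearest points of $\Sigma$, sending tips to their feet. Consecutive images are at distance at most $2(\ell+h)+1\leq t$. By (F2), they are joined in $\Sigma$ within a cell or along an axis. Together with the kept ears and the legs of $P$, these connections form the required walk.

\textit{The gates of $\Sigma'$.} Let $g$ be a gate of $\Sigma$, and consider the feet within $t+20h$ of $g$. Their tips are pairwise within $3t$, so they lie on a subpath of length at most $3t$ of a single $P$. This subpath meets at most $302$ long ears and hence contains at most $606$ tips. Each foot is within $20h$ of at most $41h$ vertices of the axis, and $606\cdot41h<2t$. So we can choose $g'\in\Sigma\cap B(g,t)$ at distance greater than $20h$ from every foot.

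The gates of $\Sigma'$ are these \textit{moved gates} $g'$ and one middle vertex of each long ear. The ball of radius $4t'$ about a moved gate misses all ears and legs. The ball of radius $4t'$ about the gate of an ear misses $\Sigma$, all other ears and all legs; here we use that $P$ is a geodesic. The new gates are pairwise at distance at least $h$. Thus (F1) holds for $t'$.

\textit{The cells of $\Sigma'$.} Call the components of $\Sigma$ minus the moved gates \textit{old cells}. Moving the gates only lengthens or shortens pendant paths of cells, so old cells have diameter at most $T+4t$. We claim:
\begin{enumerate}
\item[$(*)$] If $p,q\in\Sigma$ and $d_G(p,q)\leq t$, then $p$ and $q$ lie in the same old cell or some moved gate is between them.
\end{enumerate}
If $p\in B(g,2t)$ for a gate $g$ of $\Sigma$, then $p$ and $q$ lie on its axis, and $(*)$ is clear. Otherwise neither of them lies in any $B(g,t)$, and by (F2) they are joined by a path in a cell of $\Sigma$. This path cannot enter any $B(g,t)$, since it would then pass through $g$. So it avoids the moved gates, which proves $(*)$.

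Cut each long ear into two \textit{parts} by deleting its gate, and regard every other kept ear as a single part. Each part has at most one tip. For each old cell, form a \textit{class} consisting of this cell, the legs with feet in it, and the parts containing the tips of these legs. Each part without a tip forms a class by itself. The classes are connected, contain no gate of $\Sigma'$, and cover all other vertices of $\Sigma'$. Their diameters are at most $T+4t+2(s+h)\leq T+8s$.

We show that if $p$ and $q$ belong to classes and $d_G(p,q)\leq t'$, then these classes coincide or a gate of $\Sigma'$ is between $p$ and $q$. Applied to equal or adjacent vertices, this shows that the classes are exactly the cells of $\Sigma'$. Then (F2) and (F3) follow.

If $p,q\in\Sigma$, use $(*)$. If they lie on the same ear, the assertion is clear. In the remaining case, suppose that $p$ lies on an ear of $P$. Then $q\notin\Sigma$, so $q$ lies on another ear of $P$ or on a leg of $P$. Since $P$ is a geodesic, $p$ is within $h+t'\leq 2h$ of a tip of its own ear. The same holds with $p$ and $q$ exchanged.

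Hence there are $f,f'\in\Sigma$, in the old cells of the classes of $p$ and $q$ respectively, such that $d_G(p,f)\leq 3h$ and $d_G(q,f')\leq 3h$, and at least one of $f,f'$ is a foot. As $d_G(f,f')\leq 7h$, no moved gate is between them. By $(*)$, they lie in the same old cell.
\end{proof}

\begin{prop}\label{prop:frame}
Let $s\geq 10^{6M^2}d$ and $T=21M^2s$, and let $W$ be an $(M,5s)$-sparse set. Then there is a $(d,T)$-frame that is a union of walks of diameter at most $T$, one from $x$ to $y$ for each pair $x,y\in W$, possibly equal, with $d_G(x,y)\leq s$.
\end{prop}

\begin{proof}
Choose a geodesic for each such pair. Each of these is within $3s$ of at most $M^2$ of them, itself included. So they split into $M^2$ families in which distances exceed $3s$. Start with the empty $(10^{6M^2}d,0)$-frame and add the families one at a time by Lemma \ref{lem:add}. All cells arising in this process have diameter at most $8M^2s$. All walks have diameter at most $s+2(8M^2s+2s)\leq T$.
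\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $M=12K$ and $s=10^{6M^2}d$. Corollary \ref{cor:net} gives an $L$-dense, $s$-connected, $(M,5s)$-sparse set, with $L$ depending only on $d$. The frame of Proposition \ref{prop:frame} is connected and contains this set. Apply Lemma \ref{lem:lift} (ii).
\end{proof}

\section{Dense cycles}\label{sec5}

In this section we prove Theorem \ref{thm3}. Fix $C$ and $d$, and put $\lambda=100C$.

\subsection{Detours}

\begin{lem}\label{lem:detour}
For every $M$ there is $M'$, depending only on $M$ and $C$, with the following property. Suppose that $G$ has divergence at most $C$ at scale $4u$, that $\lambda u'\leq u$, and that $W$ is $(M,\lambda u)$-sparse. Then there is an $(M',\lambda u')$-sparse set $W'\supset W$ such that:
\begin{enumerate}
\item Every $p\in W'$ is joined to a point of $W$ by a $u'$-chain in $W'\cap B(p,\lambda u)$.
\item For every $u$-chain in $W$, there is a $u'$-chain in $W'$ with the same ends, contained in the $\lambda u$-neighborhood of the given chain. If a vertex $z$ is farther than $\lambda u$ from both ends, then the new chain can be chosen to avoid $B(z,u)$.
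\end{enumerate}
\end{lem}

\begin{proof}
Choose a geodesic for each pair of points of $W$, possibly equal, at distance at most $u$.

Next, consider a triple $v,x,y\in W$ such that $d_G(v,x)$ and $d_G(v,y)$ lie in $[40u,41u]$. By the assumption on divergence, there is a walk from $x$ to $y$ of length at most $(4C+2)u$ avoiding $B(v,4u)$. Cut it into at most $4C+2$ pieces of length at most $u$, and replace each piece by a geodesic with the same ends. The resulting \textit{detour} avoids $B(v,3u)$.

Let $W'$ be the union of the $u'$-samples of all the geodesics chosen for pairs and triples. If such a geodesic meets a ball of radius $\lambda u'\leq u$, then its pair or triple lies within $(4C+85)u\leq\lambda u$ of the center. So we may take $M'=(2\lambda+2)(M^2+(4C+2)M^3)$. Assertion (i) is clear.

For (ii), replace each step of the given chain by the sample of its geodesic. If the given chain avoids $B(z,2u)$, then the new one avoids $B(z,u)$. Otherwise, let $v$ be a point of the given chain in $B(z,2u)$, and let $x$ and $y$ be its first and last points in $B(v,41u)$. The ends of the chain lie outside this ball, so $x$ and $y$ are farther than $40u$ from $v$. Between $x$ and $y$, use the samples of the detour for $v,x,y$ instead. The resulting chain avoids $B(v,3u)$, which contains $B(z,u)$.
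\end{proof}

\subsection{A locally well-connected frame}
We choose the constants in the following order. Put
\[
M_0=202K,\qquad k=3M_0+1,\qquad M_1=(2\lambda+2)M_0^2,
\]
and let $M_{i+1}=M_i'$ be given by Lemma \ref{lem:detour} for $1\leq i<k$. These numbers do not depend on any scale. Then put
\[
u_k=10^{6M_k^2}d,\qquad T=21M_k^2u_k,\qquad u_i=(4\lambda)^{k-i}T\quad(1\leq i<k),
\]
\[
u_0=4u_1,\qquad b=3\lambda u_1,\qquad w=100kb .
\]

Let $G$ be vertex-transitive, with divergence at most $C$ at all scales up to $u_0$. By Corollary \ref{cor:net}, it has an $L$-dense, $w$-connected, $(M_0,100w)$-sparse set $W_0$, where $L$ depends only on $w$. We call the points of $W_0$ \textit{hubs}.

Choose a geodesic for each pair of hubs, possibly equal, at distance at most $12w$. The union $W_1$ of their $u_1$-samples is $u_1$-connected and $(M_1,\lambda u_1)$-sparse. Lemma \ref{lem:detour} successively gives $W_1\subset W_2\subset\dots\subset W_k$, where $W_i$ is $(M_i,\lambda u_i)$-sparse. Let $\Sigma$ be the $(d,T)$-frame obtained from $W_k$ by Proposition \ref{prop:frame} with $s=u_k$, and let $\Delta$ be its cell graph.

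\begin{lem}\label{lem:avoid}
\begin{enumerate}
\item Every $p\in\Sigma$ is joined to a point of $W_1$ by a walk in $\Sigma\cap B(p,b)$.
\item Let $0\leq j<k$, and let $z_1,\dots,z_j$ be vertices farther than $\lambda u_1$ from both ends of a $u_1$-chain in $W_1$. Then these ends are joined by a walk in $\Sigma$ that lies within $b$ of the chain and avoids every $B(z_i,T)$.
\end{enumerate}
In particular, $\Sigma$ is connected.
\end{lem}

\begin{proof}
For (ii), apply Lemma \ref{lem:detour} (ii) at the scales $u_1,\dots,u_{k-1}$ in turn, avoiding $B(z_i,u_i)$ at the $i$-th step if $i\leq j$. The steps after the $i$-th move the chain by at most $\lambda(u_{i+1}+\dots+u_{k-1})\leq u_i/3$ in total. Hence the final $u_k$-chain is farther than $2u_i/3>2T$ from $z_i$. Join its consecutive points by the walks of Proposition \ref{prop:frame}. The total displacement is at most $\lambda u_1+u_1/3+T\leq b$.

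For (i), first join $p$ to $W_k$ along one of the walks forming $\Sigma$. Then descend to $W_1$ by Lemma \ref{lem:detour} (i), and turn the resulting chains into walks as above. We stay within $2T+2(\lambda u_1+u_1/3)\leq b$ of $p$.
\end{proof}

For a hub $y$, let $\Delta_y$ be the subgraph of $\Delta$ induced by the cells meeting $B(y,13w)$. For a connected subgraph $A$ of $\Delta$, let $\overline A$ be the union of its cells and gates, which is connected in $G$. We say that $A$ is \textit{visible} from $y$ if it has a cell meeting $B(y,4w)$ and $\overline A$ has diameter at least $w/2$.

\begin{lem}\label{lem:menger}
If $A$ and $Q$ are visible from $y$, then $\Delta_y$ contains $k$ vertex-disjoint paths from $Q$ to $A$.
\end{lem}

\begin{proof}
By Menger's theorem, it suffices to find such a path avoiding any given $j<k$ cells. Choose vertices $z_1,\dots,z_j$, one in each of these cells.

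Take $p_0\in\overline A\cap B(y,4w)$. The function $d_G(p_0,\cdot)$ takes every integer value in $[0,w/4]$ on $\overline A$, and at most $6b+1$ values on each $B(z_i,3b)$. Since $k(6b+1)<w/4$, some vertex of $\overline A\cap B(p_0,w/4)$ lies outside all these balls. Passing to a neighbor if it is a gate, we get a vertex $p\in B(y,5w)$ in a cell of $A$, at distance at least $3b$ from every $z_i$.

By Lemma \ref{lem:avoid} (i), a walk in $\Sigma\cap B(p,b)$ joins $p$ to some $p'\in W_1$. The point $p'$ lies in the sample of a geodesic between two hubs, within $6w$ of one of them, say $y'$. As $d_G(y,y')\leq 12w$, there is a $u_1$-chain in $W_1\cap B(y,12w)$ from $p'$ through $y'$ to $y$.

Choose $q$ and $q'$ in the same way for $Q$. Apply Lemma \ref{lem:avoid} (ii) to the chain from $p'$ through $y$ to $q'$. Altogether we obtain a walk from $p$ to $q$ in $\Sigma\cap B(y,13w)$ that avoids every $B(z_i,T)$, and hence the given cells.
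\end{proof}

\subsection{Growing a cycle}

\begin{proof}[Proof of Theorem \ref{thm3}]
If $W_0\subset B(y,4w)$ for some hub $y$, then the trivial cycle $y$ is $(L+4w)$-dense. So assume that there is no such hub. For each hub $y$, take a path in $\Sigma$ starting at $y$, stopped when it first reaches distance $4w$ from $y$.

A path in $\Sigma$ determines a connected subgraph of $\Delta$, consisting of the cells and gates that it meets and the cells incident to these gates. Let $Q_y$ be the subgraph determined by our path up to its first vertex at distance $w$ from $y$. Let $Q_y'$ be the one determined by the path from its last vertex at distance $3w$ onward. These are disjoint subgraphs of $\Delta_y$, both visible from $y$, and every cell of $Q_y$ meets $B(y,2w)$.

Order the hubs so that each one after the first is within $w$ of an earlier one. We process them in this order, maintaining a cycle $A$ of $\Delta$ with at least two \textit{marked} cells. The marks divide $A$ into paths, called \textit{arcs}. We ensure the following.
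\begin{enumerate}
\item A marked cell stays on the cycle and stays marked.
\item Processing $y$ creates at most three marks, all in $\Delta_y$. Afterwards, some marked cell meets $B(y,2w)$.
\item Each arc is contained in $\Delta_x$ for some hub $x$.
\end{enumerate}

For the first hub $y$, Lemma \ref{lem:menger} gives two disjoint paths between $Q_y$ and $Q'_y$. Hence $\Delta_y$ has a cycle meeting both subgraphs. Mark one of its cells in each. These two cells are farther than $w$ apart, so $\overline A$ has diameter at least $w$ from now on.

Let $y$ be a later hub. If some cell of $A$ meets $B(y,2w)$, mark it. Otherwise $A$ is disjoint from $Q_y$. It is visible from $y$, by (ii) for an earlier hub within $w$ of $y$. So $\Delta_y$ contains $k$ disjoint paths from $Q_y$ to $A$, each meeting $Q_y$ only in its first cell and $A$ only in its last.

We claim that at most $3M_0$ arcs meet $\Delta_y$. Orient $A$, so that an arc is determined by its initial mark. If an arc contained in $\Delta_x$ meets $\Delta_y$, then $d_G(x,y)\leq 26w+T$. If its initial mark was created when processing $x'$, then likewise $d_G(x,x')\leq 26w+T$. So $x'\in B(y,100w)$. There are at most $M_0$ such hubs, and the claim follows from (ii).

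Since $k>3M_0$, two of the paths end on the same arc. Join their first cells by a path in $Q_y$. Substitute the resulting path for the portion of this arc between their last cells. Mark these two last cells, and one cell of $Q_y$ on the new cycle. No mark is lost, and each new arc is contained in an old arc or in $\Delta_y$. So (i)--(iii) still hold.

When all hubs have been processed, apply Lemma \ref{lem:lift} (i). We obtain a $(d,T)$-injective induced cycle of $G$ that passes within $2w+T$ of every hub. The theorem holds with $D=T$ and $R=L+4w$.
\end{proof}

\section{Groups satisfying a law}\label{sec6}

\subsection{Graphs that locally resemble a line}

\begin{lem}\label{lem:line}
Let $T=100(c+d)$. Suppose that for every vertex $z$ of $G$ there is a map $\varphi:B(z,20T)\to\mathbb R$ such that $\varphi(z)=0$, every point of $[-10T,10T]$ is within $c$ of the image, and
\[
\big|\,|\varphi(x)-\varphi(y)|-d_G(x,y)\big|\leq c\qquad\text{for all }x,y\in B(z,20T).
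\]
Then $G$ has a $2T$-dense $(d,6T)$-injective cycle.
\end{lem}

\begin{proof}
Let $N$ be a maximal set of vertices with pairwise distances greater than $T$. Call distinct $x,y\in N$ \textit{linked} if $d_G(x,y)\leq 3T$ and no $v\in N$ is strictly closer than $d_G(x,y)$ to both of them.

Fix one of the maps $\varphi$. The images of points of $N$ are more than $T-c$ apart, and every point of $[-10T,10T]$ is within $T+2c$ of one of them. Among any three points of $N$ in the domain, the two with extreme images are strictly the farthest apart. It follows that two points of $N$ with images in $[-8T,8T]$ are linked if and only if their images are consecutive.

Thus each point of $N$ is linked to exactly two others, and any two points of $N$ at distance at most $2T+1$ are joined by a sequence of links. Since $N$ is $T$-dense, the links form a single cycle $x_1,\dots,x_m$ on $N$. Let $P_i$ be a geodesic from $x_i$ to $x_{i+1}$, with indices modulo $m$.

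Suppose that $i\neq j$ and $d_G(P_i,P_j)\leq d$, and use the map $\varphi$ centered at $x_i$. The ends of the two geodesics have images in $[-8T,8T]$. The image of each geodesic lies within $2c$ of the interval spanned by the images of its ends. If these two intervals were disjoint, we would have $d_G(P_i,P_j)\geq T-6c>d$. So $P_i$ and $P_j$ share an end, and all their common vertices lie within $3c$ of that end.

Now follow each $P_i$ until it first meets $P_{i+1}$, and continue along $P_{i+1}$. This gives a cycle passing within $3c$ of every point of $N$. Two of its vertices at distance at most $d$ lie on the same geodesic or on consecutive ones, so it is $(d,6T)$-injective.
\end{proof}

\subsection{A dichotomy}

\begin{prop}\label{prop:law}
For every nontrivial word $\omega$ and every $d$ there is $C$ with the following property. Let $G$ be a connected Cayley graph of a finite group satisfying $\omega=1$, and let $u\geq1$. Then $G$ has divergence at most $C$ at scale $u$, or it has a $Cu$-dense $(d,Cu)$-injective cycle.
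\end{prop}

\begin{proof}
Suppose that for every $n$ the assertion with $C=n$ fails for a Cayley graph $G_n$ of a group $\Gamma_n$ and a scale $u_n$. All metrics are taken to be left-invariant. Let $H_n$ be the Cayley graph of $\Gamma_n$ with respect to the ball $B_{G_n}(1,u_n)$, so that $d_{H_n}=\lceil d_{G_n}/u_n\rceil$.

Fix a nonprincipal ultrafilter. Let $\Gamma$ be the subgroup of the ultraproduct of the $\Gamma_n$ represented by sequences of bounded $H_n$-length, and let $|g|$ denote the ultralimit of these lengths. Then $|\cdot|$ is the word length for the generating set $\{g:|g|=1\}$. Let $H$ be the corresponding Cayley graph. Until Step 4, balls are taken in $H$.

The group $\Gamma$ satisfies the law $\omega=1$. A path of length $\ell$ in $H_n$ avoiding $B_{H_n}(1,2)$ gives a walk of length at most $\ell u_n$ in $G_n$ avoiding $B_{G_n}(1,u_n)$. Hence the failure of the divergence bounds yields two elements of length $10$ in different components of $H-B(1,2)$.

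\textit{Step 1: directions.} Fix $\kappa\geq2$. Call $g\in\Gamma$ \textit{long} if $|g|>2\kappa$. For long $g$, let $\delta(g)$ be the component of $H-B(1,\kappa)$ containing $g$. Such components are called \textit{$\kappa$-directions}. If $g,h$ are long and $\delta(g^{-1})\neq\delta(h)$, then
\begin{equation}\label{eq:prod}
|gh|\geq|g|+|h|-2\kappa,\qquad \delta(gh)=\delta(g),\qquad \delta((gh)^{-1})=\delta(h^{-1}).
\end{equation}
Indeed, every path from $g^{-1}$ to $h$ meets $B(1,\kappa)$, which gives the inequality. Let $p$ lie on a geodesic from $1$ to $h$. If $|p|\leq\kappa$, then $|gp|>\kappa$. Otherwise $p\in\delta(h)$, and so $|gp|\geq|g|+|p|-2\kappa>\kappa$. Thus $\delta(gh)=\delta(g)$. The last equality follows by symmetry.

Call directions $\alpha,\beta$ \textit{partners} if $(\alpha,\beta)=(\delta(g),\delta(g^{-1}))$ for some long $g$. This relation is symmetric, and every direction has a partner. By \eqref{eq:prod}, if $\alpha\neq\beta$, then each partner of $\alpha$ is a partner of each partner of $\beta$. In particular, a direction with two distinct partners is \textit{universal}: it is a partner of every direction, itself included.

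\textit{Step 2: for every $\kappa$ there are at most two $\kappa$-directions.} Suppose that there are at least three. Then some direction is universal. Otherwise taking partners would be an involution $\pi$, and for distinct $\alpha,\beta,\gamma$ the direction $\pi(\alpha)$ would have the two partners $\pi(\beta)$ and $\pi(\gamma)$.

Assume first that there are distinct universal directions $\alpha,\xi$, and let $\beta$ be a third direction. Choose long $g,h$ with
\[
\delta(g)=\alpha,\qquad \delta(g^{-1})=\beta,\qquad \delta(h)=\delta(h^{-1})=\xi .
\]
By \eqref{eq:prod}, for $j\neq0$ the elements $g^j$ and $hg^jh^{-1}$ are long, with $\delta(g^j)\in\{\alpha,\beta\}$ and $\delta(hg^jh^{-1})=\xi$. By \eqref{eq:prod} again, every nonempty alternating product of such elements is long. So $g$ and $hgh^{-1}$ generate a free group of rank two, contrary to the law.

Hence there is exactly one universal direction $\xi$, and it is the only partner of every other direction. Let $F$ be the set of long $h$ with $\delta(h^{-1})\neq\xi$. We claim that
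\begin{equation}\label{eq:anc}
h,h'\in F\text{ and }|h|=|h'|\quad\Longrightarrow\quad d_H(h,h')\leq2\kappa .
\end{equation}
If not, then $g=h^{-1}h'$ is long. A geodesic from $1$ to $h'$ avoids $B(h,\kappa)$, since any of its points in this ball would also be within $\kappa$ of $h'$. Translating by $h^{-1}$, we get $\delta(g)=\delta(h^{-1})\neq\xi$. Symmetrically $\delta(g^{-1})\neq\xi$. This is impossible, and \eqref{eq:anc} follows.

Choose long $a_1,a_2$ such that $\delta(a_1),\delta(a_2),\xi$ are distinct. Then $\delta(a_i^{-1})=\xi$. Passing to powers, we may assume that $|a_i|>10\kappa$. By \eqref{eq:prod}, a nonempty positive word in $a_1,a_2$ has length greater than $10\kappa$ and lies in the direction of its first letter. Cancelling common prefixes, we see that the $2^j$ positive words with $j$ letters are pairwise farther than $4\kappa$ apart.

Let $Y$ be the union of the $2^j$ disjoint balls of radius $2\kappa$ around these words. Then $Y^{-1}\subset F$, and its elements have length at most $\ell_j=j\max_i|a_i|+2\kappa$. By \eqref{eq:anc}, the set $Y^{-1}$ is covered by $\ell_j$ balls of radius $2\kappa$. For fixed $j$, both the disjointness and the covering hold in $H_n$ for almost all $n$, by \L o\'s's theorem. In the finite group $\Gamma_n$, all balls of radius $2\kappa$ have the same size, and inversion preserves size. So $2^j\leq\ell_j$, which is false for large $j$.

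\textit{Step 3: a cyclic subgroup is dense.} Take $\kappa=2$. There are two $2$-directions, and they are partners: otherwise each would be its own partner, and Step 1 would again make them partners. So there is $a$ with $|a|>4$ and $\delta(a)\neq\delta(a^{-1})$. By \eqref{eq:prod}, we have $|a^j|\to\infty$, and
\begin{equation}\label{eq:sep}
B(a^j,2)\text{ separates }a^i\text{ from }a^l\text{ whenever }i<j<l.
\end{equation}

Put $\kappa'=|a|+2$, and suppose that some $x$ is farther than $2\kappa'$ from $\langle a\rangle$. After translating, we may assume that $d_H(x,\langle a\rangle)=|x|$. A geodesic from $1$ to $x$ avoids $B(a^{\pm1},2)$, since otherwise $d_H(x,a^{\pm1})\leq|x|-|a|+4<|x|$. The ball $B(1,\kappa')$ contains the balls of radius $2$ about $a^{-1}$, $1$ and $a$. So by \eqref{eq:sep}, for large $j$ the elements $x,a^j,a^{-j}$ lie in three different $\kappa'$-directions. This contradicts Step 2. Hence $\langle a\rangle$ is $2\kappa'$-dense in $H$.

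\textit{Step 4: back to the finite graphs.} Set $\varphi(a^j)=\operatorname{sign}(j)|a^j|$. By \eqref{eq:sep}, this map changes distances by at most $4$, and its image is $|a|$-dense in $\mathbb R$. Extend it to $\Gamma$ by assigning to each element the value at a nearest power of $a$. With $c_0=4+4\kappa'$, the extended map changes distances by at most $c_0$ and has $c_0$-dense image.

On a ball of fixed radius $r$, this construction uses only finitely many powers of $a$. So for almost all $n$ there is a map $\varphi_n:B_{H_n}(1,r)\to\mathbb R$ with $\varphi_n(1)=0$ that changes $H_n$-distances by at most $c_0$, and whose image comes within $c_0$ of every point of $[-r/2,r/2]$. Take $r=10^4(c_0+1+d)$. Then the restrictions of $u_n\varphi_n$ and its translates satisfy the hypothesis of Lemma \ref{lem:line} for $G_n$, with $c=(c_0+1)u_n$ and $T\leq100(c_0+1+d)u_n$. For large $n$, the resulting cycle contradicts the choice of $G_n$.
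\end{proof}

\subsection{Proof of Theorems}

\begin{proof}[Proof of Theorem \ref{thm1}]
Given $d$, take $C$ from Proposition \ref{prop:law}, and then $u_0,D,R$ from Theorem \ref{thm3}. Let $G$ be a member of the family. If $G$ has divergence at most $C$ at all scales up to $u_0$, then it has an $R$-dense $(d,D)$-injective cycle. Otherwise, Proposition \ref{prop:law} gives a $Cu_0$-dense $(d,Cu_0)$-injective cycle. All these constants depend only on $\omega$ and $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
View the vertices of $Q_n$ as subsets of $\{1,\dots,n\}$, and let $x,y$ have size $10u$. Add the elements of $y\setminus x$ to $x$ one at a time, and then remove those of $x\setminus y$. This gives a path of length at most $20u$ through sets of size at least $10u$. So $Q_n$ has divergence at most $20$ at every scale, and Theorem \ref{thm3} applies for every $d$.

Taking $d=1$, we get an $R$-dense induced cycle, with $R$ independent of $n$. If this cycle is trivial, then $Q_n$ has diameter at most $2R$, and any $4$-cycle of $Q_n$ is induced and $2R$-dense.
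\end{proof}

\begin{rmk}
Theorem \ref{thm3} also applies to the Cartesian product of two arbitrary finite connected vertex-transitive graphs of diameter at least $5u_0$. Indeed, let $u\leq u_0$. Given $z=(z_1,z_2)$, fix $e=(e_1,e_2)$ with each $e_i$ at distance $5u$ from $z_i$. A vertex at distance $10u$ from $z$ has a coordinate at distance at least $5u$ from that of $z$. Moving the other coordinate first, we reach $e$ in at most $30u$ steps without entering $B(z,u)$. So the divergence is at most $60$ at scale $u$. Unlike the product theorem of \cite{G}, this requires no hamiltonicity of the factors.
\end{rmk}

\end{document}
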